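\documentclass[prl,amsfonts,amssymb,preprint,onecolumn,12pt]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Rocking as a Hyperbolic Contraction: Global Phase Bistability and Stable Domain Walls at Arbitrary Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact theory of the phase bistability that rocking induces in a two-wave mixing photorefractive oscillator [Esteban-Mart\'{\i}n \textit{et al.}, Phys. Rev. Lett. \textbf{97}, 093903 (2006)]. At cavity resonance the plane-wave dynamics contracts a distance of hyperbolic type, whatever the gain and whatever the strength, frequency and shape of the modulation. As a result, the sign of one Floquet exponent decides whether the emission locks to one state or to exactly two. The two states attract explicit unbounded regions of phase space and are stable against transverse perturbations of every wavenumber. Near each edge of the bistability window they are joined by Ising walls, whose existence and nonlinear stability we prove at any gain.
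\end{abstract}

\maketitle

\textit{Introduction.}--The defects of an extended oscillator reflect the set of phases available to it. A continuum of phases gives vortices, whereas two opposite phases give domain walls. Rocking \cite{VS03} leads from the first situation to the second by means of a resonant signal whose amplitude alternates in sign. Esteban-Mart\'{\i}n \textit{et al.} \cite{EM06} observed this conversion in a photorefractive oscillator (PRO). They explained it through a formal reduction of the PRO equations to a complex Swift-Hohenberg equation, for weak injection and gain close to threshold. Their experiment, however, ran at about twice the threshold gain.

Can rocking be understood with no small parameter? The technique has since been studied in single-mode lasers \cite{Laser06}, extended to spatial modulations \cite{VS10,ML15}, and described by universal order parameter equations \cite{Review14,MV16}. To our knowledge, its analytical theory still rests on closeness to threshold or on a separation of scales, with simulations covering the remaining cases. The analogous transition of an XY magnet in an oscillating field has been treated numerically and by mode and Landau expansions \cite{Yasui}. For a cubic oscillator driven along one axis by white noise, Vorkastner \cite{Vork} showed that the sign of a Lyapunov exponent decides whether solutions synchronize, and left open the attractor of the unsynchronized case.

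The idea behind our answer is best seen in the oscillator $\dot F=G(|F|^2)F+h(t)$, with $h$ real and the net gain $G$ decreasing. Regard $\operatorname{Im}F>0$ as the Poincar\'e half-plane. The injection translates it horizontally and a constant gain dilates it. Both motions are isometries, so only saturation changes distances. Indeed, two solutions obey
\begin{equation}
\frac{d}{dt}\ln\frac{|F_1-F_2|^2}{\operatorname{Im}F_1\operatorname{Im}F_2}
=\frac{(G_1-G_2)(|F_1|^2-|F_2|^2)}{|F_1-F_2|^2}\le0 ,
\label{toy}
\end{equation}
and the quotient on the left is an increasing function of their hyperbolic distance. One then expects the alternative of the Denjoy-Wolff theorem \cite{Beardon}: either each half-plane contains a single attractor, or everything approaches the real axis. A quotient of the same kind was used by J\"ager and Kaul to prove uniqueness of harmonic maps \cite{JK}.

In this Letter we find such a contraction for the full PRO model of \cite{EM06}, with no adiabatic elimination. It yields a necessary and sufficient condition for phase bistability, the basins of the locked states, their stability under diffraction, and the existence of stable walls. All results are analytical.

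\textit{Model.}--The intracavity field $F$ and the grating $N$ obey \cite{EM06,Bort}
\begin{align}
\sigma^{-1}\partial_tF&=-(1+i\Delta)F+ia\nabla^2F+N+f(t),\label{F}\\
\partial_tN&=-N+SF,\qquad S=\frac{g}{1+|F|^2}.\label{N}
\end{align}
Here $\sigma>0$ is the cavity linewidth in units of the grating decay rate ($\sigma\gtrsim10^8$ in the experiment), $\Delta$ is the detuning, $a$ is the diffraction coefficient and $g>1$ is the gain. The injection $f$ is real, piecewise continuous, $T$-periodic and not zero almost everywhere. We call a function \textit{antiperiodic} if it changes sign under $t\to t+T/2$, as sine and square waves do. Brackets $\langle\cdot\rangle$ denote period averages and a bar denotes complex conjugation. We write $Z=(F,N)$ and $\Phi(F)=SF$, so that $|\Phi|\le g/2$. Unless stated otherwise $\Delta=0$, as in the experiment.

Along a spatially uniform solution, $y=\operatorname{Im}F$ and $n=\operatorname{Im}N$ solve the linear system
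\begin{equation}
\dot p=\sigma(q-p),\qquad \dot q=-q+S(t)p .\label{lin}
\end{equation}
Its off-diagonal coefficients are positive. Hence the cone $\mathcal C=\{y>0,\,n>0\}$ is forward invariant, and nonreal points of its boundary enter it at once. If $S$ is periodic, the Perron-Frobenius theorem gives a positive solution of (\ref{lin}) equal to $e^{\Lambda t}$ times a periodic function, where $\Lambda$ is the largest Floquet exponent. This assigns an exponent $\Lambda$ to every uniform periodic solution.

\textit{Results.}--We begin with plane-wave emission.

\textbf{Theorem 1.} \textit{For the uniform solutions of (\ref{F}), (\ref{N}), exactly one of the following holds.}

\textit{(i) Every real $T$-periodic solution has $\Lambda>0$. There are then exactly two nonreal periodic solutions, $Z_+$ and $Z_-=\bar Z_+$. They have period $T$, and $Z_\pm$ attracts all of $\pm\mathcal C$.}

\textit{(ii) Some real $T$-periodic solution has $\Lambda\le0$. It is then the only such solution, and it attracts both $\mathcal C$ and $-\mathcal C$.}

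\textit{Every solution with $\pm n(0)>(g/\sigma)|y(0)|$ enters $\pm\mathcal C$. If $f$ is antiperiodic and $\sigma\ge2+g/2$, there is exactly one real antiperiodic solution $Z_0$, and (i) holds if and only if its exponent $\Lambda_0$ is positive. In that case $\langle F_+\rangle=-\langle F_-\rangle\neq0$.}

Thus, apart from a wedge of angle about $g/\sigma$, the initial sign of $\operatorname{Im}N$ selects the final phase. In an exactly self-imaging cavity ($a=0$) the theorem applies at each point separately. In case (i), an initial vortex $F=N=\rho(r)e^{i\ell\vartheta}$ then turns into $2|\ell|$ sectors of alternating phase. The next two theorems include diffraction.

\textbf{Theorem 2.} \textit{For every $a$, the states $Z_\pm$ are exponentially stable solutions of (\ref{F}), (\ref{N}) under small perturbations in $H^2(\mathbb R^d)$, $d=1,2$. So is the state of case (ii) when $\Lambda<0$. These states persist, with the same stability, for all sufficiently small $|\Delta|$.}

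From now on $f=R\varphi(t)$ is antiperiodic and $\sigma\ge2+g/2$. We write $X$ and $S_0$ for the values of $F$ and $S$ on $Z_0$.

\textbf{Theorem 3.} \textit{Let $a\ne0$, $d=1$ and $\Lambda_0(R_c)=0$. For every $R$ close enough to $R_c$ with $\varepsilon^2:=\Lambda_0(R)>0$, there is a $T$-periodic solution of (\ref{F}), (\ref{N}) that tends to $Z_\pm$ as $x\to\pm\infty$ and satisfies $Z(-x,t+T/2)=-Z(x,t)$. Uniformly in $x$ and $t$,}
\begin{equation}
F=X(t)+i\varepsilon b^{-1/2}p(t)\,U(x/L)+o(\varepsilon),\qquad L=(ca^2/\varepsilon^2)^{1/4}.
\label{wall}
\end{equation}
\textit{Here $(p,q)$ is a positive periodic solution of (\ref{lin}) at $R_c$, the constants $b,c$ are positive and given by (\ref{bc}), and $U$ is an odd kink of $U''''=U-U^3$. Every solution that starts sufficiently close to this wall in $H^2(\mathbb R)$ converges exponentially to a translate of it.}

The time-averaged field is odd and vanishes at the center, so the wall is of the Ising type seen in \cite{EM06}.

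The criterion $\Lambda_0>0$ has the following explicit consequences.

(A) Bistability requires $\langle S_0\rangle>1$, and is guaranteed by $\langle S_0\rangle>1+g^2/\sigma$. It holds for small $R\neq0$. It fails for large $R$ if $\varphi\ne0$ almost everywhere, so an edge $R_c$ exists.

(B) It holds whenever $\sup|f|+(g/2)\tanh(T/4)<\sqrt{g-1}$. This covers the simulation in \cite{EM06}, where $g=2$, $R=0.5$, $T=1$ and $\sigma=100$.

(C) For fast rocking ($T\to0$, $\sigma T\to\infty$) the window becomes $R^2<g^2-1$ for $f=R\cos\omega t$, and $R^2<g-1$ for a square wave $\pm R$. The near-threshold theory \cite{EM06} gives $R^2<2(g-1)$ for the cosine, which is too small by the factor $(g+1)/2$.

(D) For $f=R\cos\omega t$, bistability holds whenever $R\sqrt{1+\omega^2}<\max_{X>0}[\Phi(X)-X]$. At exact resonance, weak rocking therefore has no lower cutoff frequency, although the near-threshold formula would predict one if extrapolated to $\omega\to0$.

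\textit{Theory.}--(a) \textit{The contraction.} Since $S|F|^2=g-S$, any two fields satisfy
\begin{equation}
|\Phi(F_1)-\Phi(F_2)|^2=S_1S_2|F_1-F_2|^2-(S_1-S_2)^2 .\label{chord}
\end{equation}
Let $Z_1,Z_2$ be uniform solutions, and let $(p_j,q_j)$ be any positive solution of (\ref{lin}) with $S=S_j$. Put $u=F_1-F_2$, $v=N_1-N_2$, and
\begin{equation}
\alpha=\frac{|u|}{\sqrt{p_1p_2}},\qquad\beta=\frac{|v|}{\sqrt{q_1q_2}},\qquad D=\max(\alpha,\beta).
\end{equation}

\textbf{Lemma 1.} \textit{$D$ never increases. If it equals a positive constant on an interval of length $2T$, then $F_2=\bar F_1$ there.}

\textit{Proof.} Let $r_j=q_j/p_j$, so that $\dot p_j/p_j=\sigma(r_j-1)$ and $\dot q_j/q_j=S_j/r_j-1$. The injection cancels from $\dot u=\sigma(v-u)$. By (\ref{chord}) and the inequality of arithmetic and geometric means, almost everywhere
\begin{align}
\dot\alpha&\le\sigma\Big[\sqrt{r_1r_2}\,\beta-\frac{r_1+r_2}{2}\alpha\Big]\le\sigma\sqrt{r_1r_2}\,(\beta-\alpha),\nonumber\\
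\dot\beta&\le\sqrt{\frac{S_1S_2}{r_1r_2}}\,\alpha-\frac12\Big(\frac{S_1}{r_1}+\frac{S_2}{r_2}\Big)\beta\le\sqrt{\frac{S_1S_2}{r_1r_2}}\,(\alpha-\beta).\label{ab}
\end{align}
Hence $D$ does not increase.

Suppose $D$ is a positive constant. If one of $\alpha,\beta$ fell below $D$, it would stay below and the other would strictly decrease. So $\alpha=\beta=D$, and all the inequalities used are equalities. This gives $r_1=r_2$, $v=r_1u$ and $S_1=S_2$.

It follows that $\dot u=\sigma(r_1-1)u$, so $u$ keeps a fixed direction $\zeta\in\mathbb C$. Then $|F_1|=|F_2|$ means $\operatorname{Re}[\bar\zeta(F_1+F_2)]=0$. By (\ref{F}), $\operatorname{Re}[\bar\zeta(N_1+N_2)]=-2f\operatorname{Re}\zeta$. By (\ref{N}), this quantity is a multiple of $e^{-t}$. As $f$ is periodic and nonzero, $\operatorname{Re}\zeta=0$. Thus $F_1-F_2$ is imaginary and $F_1+F_2$ is real. $\square$

(b) \textit{Proof of Theorem 1.} We first construct a $T$-periodic solution $Z_*$ in the closure of $\mathcal C$ with $\Lambda\le0$. Replace $f$ by $f+i\delta$, with $0<\delta\le1$. The compact convex set
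\[
|N|\le g/2,\qquad|F|\le g/2+\sup|f|+1,\qquad y,n\ge0
\]
is forward invariant, so Brouwer's theorem gives a $T$-periodic solution in it. Its imaginary part is a positive periodic supersolution of (\ref{lin}), whence $\Lambda\le0$. A subsequential limit as $\delta\to0$ is the required $Z_*$. Either $Z_*$ is real, or it lies in $\mathcal C$ and has $\Lambda=0$.

Next we show that any such $Z_*$ attracts every solution $Z$ in $\mathcal C$. Apply Lemma 1 with the weights $(y,n)$ for $Z$ and the positive Floquet solution $(p,q)$ for $Z_*$:
\begin{equation}
|F-F_*|^2\le D(t)^2\,yp,\qquad|N-N_*|^2\le D(t)^2\,nq .\label{horo}
\end{equation}
All solutions are bounded, so $Z-Z_*\to0$ if $\Lambda<0$ or if $D\to0$.

The remaining case is $\Lambda=0$ with $D\to D_\infty>0$. Now $(p,q)$ is periodic. A solution starting at a limit point of the sequence $Z(jT)$ that lies in $\mathcal C$ would have $D\equiv D_\infty$. Lemma 1 excludes this, since $y>0$ and $y_*\ge0$. The limit set is invariant under the period map, so it contains no nonreal boundary point of $\mathcal C$ either. Therefore $y,n\to0$, and (\ref{horo}) again gives convergence.

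Consequently $Z_*$ is unique. It is real exactly in case (ii), and otherwise it is $Z_+$. Conjugation gives the statements about $-\mathcal C$. A solution with $yn<0$ for all times has $|y|\le|y(0)|e^{-\sigma t}$. Hence every nonreal periodic solution lies in $\pm\mathcal C$ and equals $Z_\pm$.

While $y<0<n$ we have $\dot y=\sigma(n+|y|)$ and $\dot n\ge-g(n+|y|)$, so $n+(g/\sigma)y$ does not decrease. If it is initially positive, $n$ stays bounded away from zero and $y$ becomes positive in finite time. This proves the statement on initial data.

Now let $f$ be antiperiodic. Brouwer's theorem, applied to minus the half-period map on the real plane, gives $Z_0$. The difference $(u,v)$ of two real solutions obeys $\dot v=-v+\gamma(t)u$, where $\gamma\ge\min\Phi'=-g/8$. With $w=v-u/2$,
\[
\dot u=\sigma w-\tfrac{\sigma}{2}u,\qquad
\dot w=-\big(1+\tfrac\sigma2\big)w+\big(\gamma-\tfrac12+\tfrac\sigma4\big)u .
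\]
For $\sigma\ge2+g/2$ the off-diagonal coefficients are nonnegative, so the quadrants $\pm\{u,w\ge0\}$ are forward invariant. An antiperiodic $u$ vanishes at some time. From then on $(u,w)$ stays in one of these quadrants, and antiperiodicity forces it to be zero. Thus $Z_0$ is unique, and by compactness it depends continuously on $R$.

Finally, the symmetry $Z(t)\to-\bar Z(t+T/2)$ preserves $\mathcal C$ and $\Lambda$, so it fixes $Z_*$. If $Z_*$ is real, it is therefore $Z_0$; conversely $\Lambda_0\le0$ implies $Z_*=Z_0$. If $Z_*=Z_+$, then $\operatorname{Re}F_+$ is antiperiodic and $\langle F_\pm\rangle=\pm i\langle y_+\rangle$. $\square$

(c) \textit{Proof of Theorem 2.} A perturbation of $Z_*$ with wavenumber $k$ obeys
\begin{equation}
\dot u=\sigma(v-u)-i\sigma\theta u,\qquad\dot v=-v+Ju,\qquad\theta=ak^2,\label{var}
\end{equation}
where $Ju=Su+sF_*$ and $s=-2(S^2/g)\operatorname{Re}(\bar F_*u)$. The infinitesimal form of (\ref{chord}) is $|Ju|^2=S^2|u|^2-s^2$. Diffraction drops out of $d|u|/dt$. So $\alpha=|u|/p$ and $\beta=|v|/q$ satisfy (\ref{ab}) with $r_1=r_2=r=q/p$, for every real $\theta$. If $\Lambda<0$, this already gives exponential decay uniformly in $\theta$.

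Let $\Lambda=0$, and suppose that $\max(\alpha,\beta)$ is a positive constant for a time $2T$. As in Lemma 1, $v=ru$ and $s=0$. By (\ref{lin}),
\begin{equation}
\dot r=S-r-\sigma r(r-1).\label{ric}
\end{equation}
Inserting $v=ru$ in (\ref{var}) then gives $\theta=0$ and $u=\zeta p$. The argument of Lemma 1, applied to $\operatorname{Re}(\bar\zeta F_*)=0$, shows that $\zeta$ is imaginary and $F_*$ is real.

For $Z_+$, the propagator of (\ref{var}) over a time $2T$ is therefore a strict contraction for each $\theta$. For a real $Z_*$ with $\Lambda=0$ the same holds when $\theta\ne0$, and at $\theta=0$ the only neutral mode is the simple mode $e=(ip,iq)$.

To control large $\theta$, take initial data of unit size. Then $u$, $v$ and $\dot v$ are bounded independently of $\theta$. Integration by parts in
\[
u(t)=e^{-\sigma(1+i\theta)t}u(0)+\sigma\int_0^te^{-\sigma(1+i\theta)(t-t')}v(t')\,dt'
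\]
gives $|u|\le e^{-\sigma t}|u(0)|+O(1/|\theta|)$. The equation for $v$ then gives $|u|+|v|\le C(e^{-t\min(1,\sigma)/2}+1/|\theta|)$. Together with continuity in $\theta$, this makes the decay about $Z_+$ exponential uniformly in $\theta\in\mathbb R$.

By Plancherel's theorem the linearization is exponentially stable in $H^2$. Since $H^2$ is an algebra, the nonlinear terms are quadratically small, and nonlinear stability follows from Gronwall's inequality. For small $\Delta$ the implicit function theorem continues the orbit. Its linearization is (\ref{var}) with $\theta=\Delta+ak^2$ and with $J$ changed by $O(\Delta)$, so the uniform decay persists. $\square$

(d) \textit{The window.} We have $\Lambda=\sigma\langle r-1\rangle$. At an extremum of $r$, Eq.~(\ref{ric}) reads $(r-1)(\sigma r+1)=S-1$. Hence $|r-1|\le g/\sigma$, and $\Lambda>0$ whenever $S>1$ at all times. Averaging (\ref{ric}) gives
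\[
\langle S\rangle-1-(1+\sigma^{-1})\Lambda=\sigma\langle(r-1)^2\rangle\in[0,g^2/\sigma],
\]
which proves the two bounds in (A).

Antiperiodicity and $|\Phi|\le g/2$ give $|N_0|\le(g/2)\tanh(T/4)$. Also, $X$ is the average of past values of $N_0+f$ with weight $\sigma e^{-\sigma t}$. The hypothesis of (B) therefore gives $X^2<g-1$, that is, $S_0>1$. In the limit (C) we have $X-f\to0$ in the mean. So $\langle S_0\rangle$ tends to $g/\sqrt{1+R^2}$ for the cosine and to $g/(1+R^2)$ for the square wave.

As $R\to0$, $S_0\to g$. As $R\to\infty$, $X=R\varphi_\sigma+O(1)$, where $\varphi_\sigma+\dot\varphi_\sigma/\sigma=\varphi$. If $\varphi\neq0$ almost everywhere, the same is true of $\varphi_\sigma$, and $\langle S_0\rangle\to0$. This completes (A).

For (D), eliminate $N_0$:
\[
\ddot X+(\sigma+1)\dot X+\sigma[X-\Phi(X)]=\sigma(f+\dot f).
\]
The maximum $M$ of $X$ thus satisfies $\Phi(M)-M\le R\sqrt{1+\omega^2}$. As $R$ grows from zero, $M$ cannot cross the maximizer of $\Phi(X)-X$, which lies below $\sqrt{g-1}$. Again $S_0>1$.

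(e) \textit{Coefficients at the edge.} Let $R=R_c$ and $S=S_0$. Then $S$, $p$, $q$ have period $T/2$. So has the positive solution of the adjoint system
\[
\dot p^\dagger=\sigma p^\dagger-Sq^\dagger,\qquad\dot q^\dagger=q^\dagger-\sigma p^\dagger,
\]
which we normalize by $pp^\dagger+qq^\dagger=1$. For $\eta=0,1$, consider the real system
\begin{equation}
\dot\chi=\sigma(m-\chi+\eta p),\qquad\dot m=-m+S\chi+Xs,\qquad s=-\frac{S^2}{g}\big[2X\chi+(1-\eta)p^2\big].\label{aux}
\end{equation}
Its homogeneous part is stable by (c), so it has a unique periodic solution. Define
\begin{equation}
b=-\langle q^\dagger ps\rangle\big|_{\eta=0},\qquad c=\sigma\langle p^\dagger\chi\rangle\big|_{\eta=1}.\label{bc}
\end{equation}

For $\eta=0$, $(\chi,m)$ is antiperiodic. It is the second-order response to the mode $e$, and $s$ is the accompanying change of $S$. For $\eta=1$, it is the correction to $e$ of first order in $\theta$. Conjugation shows that the critical exponent of (\ref{var}) is even in $\theta$. Solvability at second order gives it as $-c\theta^2+O(\theta^4)$.

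\textbf{Lemma 2.} \textit{Both $b$ and $c$ are positive.}

\textit{Proof.} Put $\alpha=\chi/p$ and $\beta=m/q$, now with signs. Then $\dot\alpha=\sigma r(\beta-\alpha)+\sigma\eta$ and $\dot\beta=(S/r)(\alpha-\beta)+Xs/q$. Hence
\[
\frac{d}{dt}\big(pp^\dagger\alpha^2+qq^\dagger\beta^2\big)=-(\sigma qp^\dagger+Spq^\dagger)(\alpha-\beta)^2+2\sigma\eta p^\dagger\chi+2q^\dagger\beta Xs .
\]
By (\ref{aux}) and $g/S=1+X^2$, we have $2X\alpha=-(1+X^2)s/(Sp)-(1-\eta)p$. Averaging and completing the square,
\[
2\eta c+(1-\eta)b=\Big\langle\sigma qp^\dagger(\alpha-\beta)^2+Spq^\dagger\Big(\alpha-\beta+\frac{Xs}{Sp}\Big)^2+\frac{q^\dagger s^2}{Sp}\Big\rangle .
\]
The right side vanishes only if $\alpha=\beta$ and $s=0$. For $\eta=1$ this gives $\dot\alpha=\sigma$, contrary to periodicity. For $\eta=0$ it makes $\alpha$ constant and antiperiodic, hence zero, and then $s=-S^2p^2/g\neq0$. $\square$

(f) \textit{The kink.} Kinks of fourth-order equations are treated in \cite{PT}, from which we borrow the device of taking $U$ as the independent variable. We also need a spectral gap, which we prove here.

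\textbf{Lemma 3.} \textit{The equation $U''''=U-U^3$ has an odd solution, tending exponentially to $1$ as $\xi\to+\infty$, with the following property. The operator $\mathcal H=\partial_\xi^4+3U^2-1$ has the simple eigenvalue $0$, with eigenfunction $U'$, and the rest of its spectrum lies in $[\nu,\infty)$, where $\nu=1/50$.}

\textit{Proof.} Minimize $\int_0^\infty[U''^2/2+(U^2-1)^2/4]\,d\xi$ over $U\in1+H^2$ with $U(0)=0$. Discarding the part to the left of the last zero, and translating, lowers the integral. So we may take a minimizing sequence positive for $\xi>0$. Then $(U^2-1)^2\ge(U-1)^2$, and the sequence is bounded in $1+H^2$. A weak limit is a minimizer, and is positive for $\xi>0$ by the same argument.

The minimizer solves the equation with $U''(0)=0$, so it extends to an odd solution. It tends exponentially to the hyperbolic equilibrium $1$, and has the first integral
\begin{equation}
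\tfrac12U''^2-U'U'''=\tfrac14(U^2-1)^2 .\label{ham}
\end{equation}

On $\xi\ge0$ the function $K=U'^2-(U-1)U''$ tends to zero and satisfies $K''=U''^2+U(U+1)(U-1)^2$. Hence $K>0$ and $K'<0$. At a critical point of $U$, Eq.~(\ref{ham}) gives $|U''|=|U^2-1|/\sqrt2$ and
\[
K=P(U):=(U-1)^2(U+1)/\sqrt2 .
\]
Since $K>0$, maxima of $U$ lie above $1$ and minima lie below $1$. At a negative minimum of $U''$ we have $U'''=0$ and $U''''\ge0$, so $U\le1$ there. By (\ref{ham}), $U''\ge-1/\sqrt2$ throughout. Therefore all maxima satisfy $U\le\sqrt2$.

Let $U$ have a minimum $U_1$ at $\xi_1>0$. There $K'<0$ means $U'''<0$. Moving to the left, $U''''>0$ as long as $U<1$, so $U''\ge U''(\xi_1)$. Thus $U$ reaches $1$ at a point where
\[
K=U'^2\ge2U''(\xi_1)(1-U_1)=2P(U_1).
\]
That point is preceded by a maximum, so $2P(U_1)\le P(\sqrt2)$. This implies $U_1>0.64$.

By (\ref{ham}), $U'(0)>0$, and $U'$ stays positive until $U$ reaches $1$. On this central branch, $z=U'^{3/2}$ is a function of $U\in(-1,1)$, and (\ref{ham}) becomes
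\[
z_{UU}=-\tfrac38(1-U^2)^2z^{-5/3}.
\]
With $c_0=8^{-1/4}$, the function $z_0=[c_0(1-U^2)]^{3/2}$ vanishes at $\pm1$ and satisfies $(z_0)_{UU}\ge-\tfrac38(1-U^2)^2z_0^{-5/3}$. So $z_0-z$ has no positive maximum. Hence $U'\ge c_0(1-U^2)$, and $U\ge\tanh c_0\xi$ until $U$ reaches $1$.

Altogether $|U|>0.64$, and so $3U^2-1>1/5$, for $|\xi|\ge1.28$. Take $w\in H^2(\mathbb R)$ with $w(0)=0$, and set $E=\int(w''^2+w^2/5)\,d\xi$. The Cauchy-Schwarz inequality in Fourier space gives $\max w'^2\le5^{1/4}E/(2\sqrt2)$. Since $|w|\le|\xi|\max|w'|$,
\[
\int\big[w''^2+(3U^2-1)w^2\big]d\xi\ge\Big[1-\frac65\cdot\frac{2(1.28)^3}{3}\cdot\frac{5^{1/4}}{2\sqrt2}\Big]E\ge\frac{E}{10}\ge\nu\int w^2d\xi .
\]
This holds on a subspace of codimension one. By the min-max principle, the spectrum below $\nu$ consists of at most one simple eigenvalue. It is $0$, because $\mathcal HU'=0$. $\square$

(g) \textit{Proof of Theorem 3.} Write $Z=Z_0+W$, with $W$ regarded as a vector in $\mathbb R^4$. Then
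\[
\partial_tW=\mathcal LW+\mathcal N(W),\qquad\mathcal N(W)=Q(W,W)+C(W,W,W)+O(|W|^4),
\]
where $\mathcal L$ is given by (\ref{var}) and $Q,C$ are symmetric multilinear forms. The coefficients of $\mathcal L$ and $C$ have period $T/2$, and those of $Q$ are antiperiodic. All depend continuously on $R$. Below, $o(1)$ refers to $R\to R_c$.

Let $\mathcal R^\pm(\lambda)$ be the inverse of $\partial_t+\lambda-\mathcal L$ on functions with $H(t+T/2)=\pm H(t)$. In terms of the propagator $\mathsf U_\theta$ of (\ref{var}), it acts on each Fourier mode as
\[
\mathcal R^\pm H(t)=\big[1\mp e^{-\lambda T/2}\mathsf U_\theta(t,t-\tfrac T2)\big]^{-1}\int_{t-T/2}^te^{-\lambda(t-t')}\mathsf U_\theta(t,t')H(t')\,dt' .
\]
Fix a small $\theta_0>0$. By (c), for $R$ near $R_c$ all modes decay at a uniform rate, except for one simple real branch in $|\theta|\le\theta_0$. Its exponent is $\lambda_c(\theta)=\varepsilon^2-[c+o(1)]\theta^2+O(\theta^4)$, and its half-period multiplier is positive.

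Put $\lambda=\varepsilon^2\mu$ and consider the half-strip $\operatorname{Re}\mu\ge-\nu/2$, $|\operatorname{Im}\lambda|\le\pi/T$. There $\mathcal R^-(\lambda)$ is uniformly bounded, and differs from its value at $\theta=0$ by $O(\min(|\theta|,1))$. The operator $\mathcal R^+(\lambda+2\varepsilon^2)$ is a uniformly bounded part plus the pole term $\Pi_\theta/(\lambda+2\varepsilon^2-\lambda_c)$. As $\theta\to0$ and $R\to R_c$, the projection $\Pi_\theta$ tends to
\[
\Pi H=e\,\langle p^\dagger\operatorname{Im}H_F+q^\dagger\operatorname{Im}H_N\rangle .
\]
Set $x=L\xi$, so that $c\theta^2=\varepsilon^2\kappa^4$, where $\kappa$ is the wavenumber in $\xi$. By Lemma 2, for bounded $\mu$,
\begin{equation}
\varepsilon^2\mathcal R^+(\lambda+2\varepsilon^2)=\frac{\Pi}{\mu+1+\kappa^4}+o(1).\label{res}
\end{equation}
This holds uniformly in $\kappa$, and for the first $\kappa$-derivative on bounded sets. On the whole half-strip the left side is $O(\varepsilon^2+|\mu+1|^{-1})$.

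We work in the space $\mathcal Y^j$ of continuous $T$-periodic functions of $t$ with values in $H^j(\mathbb R)\oplus\operatorname{span}\{1,\tanh\xi\}$. It is an algebra for $j\ge1$. A bounded multiplier that is Lipschitz at $\kappa=0$ acts on it, with norm controlled by these two bounds. Thus (\ref{res}) holds in operator norm.

\textit{Existence.} Let $W=\varepsilon V+\varepsilon^2Y$ in $\mathcal Y^4$. Here $V$ has period $T/2$ and is odd in $\xi$, while $Y$ is antiperiodic and even in $\xi$. The equation respects this symmetry and splits into
\begin{align*}
V&=\varepsilon^2\mathcal R^+(2\varepsilon^2)\big[2V+2Q(V,Y)+C(V,V,V)+O(\varepsilon)\big],\\
Y&=\mathcal R^-(0)\big[Q(V,V)+O(\varepsilon)\big].
\end{align*}
The remainders are $O(\varepsilon)$ in $C^1$ on bounded sets. The contraction principle solves the second equation for $Y$.

Replacing $\mathcal R^-(0)$ by its value $\mathcal R_0^-$ at $\theta=0$ causes an error $O(\varepsilon)$ in $\mathcal Y^2$. The two lost derivatives are recovered by the factor $(1+\kappa^4)^{-1}$ in (\ref{res}). So the first equation reads $V=\mathcal G_\varepsilon(V)$, where $\mathcal G_\varepsilon$ converges in $C^1$, on bounded sets, to
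\[
\mathcal G_0(V)=(1+\partial_\xi^4)^{-1}\Pi\big[2V+2Q\big(V,\mathcal R_0^-Q(V,V)\big)+C(V,V,V)\big].
\]

The values of $\mathcal G_0$ have the form $A(\xi)e(t)$. Now $\mathcal R_0^-Q(e,e)$ is the solution $(\chi,m)$ of (\ref{aux}) with $\eta=0$, and $2Q(e,(\chi,m))+C(e,e,e)=(0,isp)$. On functions $Ae$, the map $\mathcal G_0$ therefore acts as
\[
A\mapsto(1+\partial_\xi^4)^{-1}(2A-bA^3).
\]
It has the fixed point $A=b^{-1/2}U$. At this point $1-\mathcal G_0'$ is block triangular, and its diagonal blocks are the identity and $(1+\partial_\xi^4)^{-1}\mathcal H$. The latter is invertible on odd functions, by Lemma 3 and because $3U^2-1\to2$ at infinity. The implicit function theorem gives a solution of the form (\ref{wall}). Its limits at $\pm\infty$ are uniform periodic solutions in $\pm\mathcal C$, so they equal $Z_\pm$ by Theorem 1.

\textit{Stability.} The number $e^{\lambda T}$ belongs to the spectrum of the linearized period map on $H^2$ exactly when $\partial_t+\lambda-\mathcal L-\mathcal N'(W)$ is not invertible on $T$-periodic functions, and multiplicities agree. We have $\mathcal N'(W)=2\varepsilon Q(V,\cdot)+O(\varepsilon^2)$, and the first term exchanges $T/2$-periodic and antiperiodic functions. Eliminating the antiperiodic component with $\mathcal R^-(\lambda)$ leaves the operator
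\[
1-\varepsilon^2\mathcal R^+(\lambda+2\varepsilon^2)\,\mathcal M(\lambda),
\]
where $\mathcal M$ is analytic and uniformly bounded on the half-strip.

For large $|\mu|$ this operator is invertible, by the bound following (\ref{res}). For bounded $\mu$, the argument used for $\mathcal G_\varepsilon$ shows that it converges in norm to a block triangular operator. The diagonal blocks are the identity and $(\mu+1+\partial_\xi^4)^{-1}(\mu+\mathcal H)$. By Lemma 3, the limit is singular only at $\mu=0$, with multiplicity one.

The total multiplicity of the singular points of an analytic Fredholm family, inside a contour on which it is invertible, is unchanged by small analytic perturbations \cite{GS}. So exactly one simple singular point remains. It is $\mu=0$, since $\partial_xW$ solves the linearized equation. The period map thus has the simple multiplier $1$, and the rest of its spectrum has modulus less than $e^{-\nu\varepsilon^2T/2}$.

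The translates of the wall form a $C^2$ curve of fixed points of the smooth period map. The spectrum just found makes this curve normally attracting. Nearby orbits therefore converge exponentially to one of its points, by the standard theorem on stability with asymptotic phase \cite{Henry}. $\square$

In conclusion, phase bistability in the resonant rocked PRO follows from an exact contraction and needs neither closeness to threshold nor a separation of time scales. One Floquet exponent decides it, and the same structure excludes transverse instabilities and fixes the signs that make the walls stable. Some questions remain open. Detuning is covered only when it is small, and only by Theorem 2. The walls are constructed only near the edges of the window, and we have not shown that $\Lambda_0(R)$ changes sign just once. Since Eq.~(\ref{toy}) holds for any real signal and any decreasing gain, the method should also apply to class A lasers and to aperiodic rocking.

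\end{document}
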